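\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A half-space theorem]{A half-space theorem for graphs of negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\geq3$, an entire graph over $\R^n$ with negative Ricci curvature lies in no half-space of $\R^{n+1}$. This fails for $n=2$, for nonpositive Ricci curvature, and for complete hypersurfaces which are not graphs.
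\end{abstract}

\maketitle

\section{Introduction}
Let $M\subset\R^{n+1}$ be the graph of a smooth function $u$ of $n$ variables, with upward unit normal $\nu$. We write $\kappa_1,\dots,\kappa_n$ for the principal curvatures, with the convention that they are nonnegative when $u$ is convex. We write $H=\sum_i\kappa_i$ for the mean curvature and $R$ for the scalar curvature. By the Gauss equation, the Ricci tensor has eigenvalues $\kappa_i(H-\kappa_i)$.

This paper is about entire graphs, that is, graphs over all of $\R^n$, which satisfy
\begin{equation}\label{ric}
\Ric<0\quad\text{on }M.
\end{equation}
We determine in which dimensions such a graph can lie on one side of a hyperplane.

\begin{theorem}\label{main}
Let $n\geq3$ and let $M\subset\R^{n+1}$ be an entire graph satisfying \eqref{ric}. Then $M$ meets every hyperplane. Equivalently, $u-\ell$ is unbounded from above and from below for every affine function $\ell$.
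\end{theorem}

No growth condition, gradient bound or quantitative curvature bound is assumed. Entire graphs satisfying \eqref{ric} exist in every dimension $n\geq2$; see Section \ref{examples}.

When $n=2$, condition \eqref{ric} says that $u$ is a saddle function. Bernstein \cite{Bernstein} proved that such a function cannot be $o(|x|)$; his proof was completed by Hopf \cite{Hopf50}. A one-sided bound is possible, as the classical example $u=e^{x_1-x_2^2}$ shows. Thus the restriction $n\geq3$ in Theorem \ref{main} is needed. In higher dimensions, Hopf \cite{Hopf29} showed that an indefinite Hessian is compatible even with a two-sided bound.

When $H=0$, we have $\Ric\leq0$ automatically. In this case Bombieri--De Giorgi--Miranda \cite{BDM} proved that an entire graph in a half-space is a hyperplane. Their proof uses the minimal surface equation, while \eqref{ric} is only an inequality. For minimal hypersurfaces which are not graphs, the half-space theorem of Hoffman--Meeks \cite{HM} holds only for $n=2$. Recently M{\o}ller \cite{Moller} constructed complete bounded minimal hypersurfaces for all $n\geq3$.

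Condition \eqref{ric} was proposed by Reilly and Yau as the setting for a higher dimensional form of Efimov's theorem \cite{Efimov}; see \cite{Yau,CFM}. They asked whether a complete hypersurface can have $\Ric\leq-1$. Smyth--Xavier \cite{SX} showed that it cannot when $n=3$, or when the sectional curvatures omit a real value. They also asked whether \eqref{ric} forces the norm of the second fundamental form to have infimum zero. Fontenele \cite{Fontenele} confirmed this for entire graphs, extending the estimates of Heinz \cite{Heinz} and Chern \cite{Chern}. We do not settle these two questions for general complete hypersurfaces. Theorem \ref{main} answers the half-space question for entire graphs, which as far as we know had not been answered for any $n\geq3$.

The proof passes through the following larger class of graphs.

\begin{definition}
A graph is \emph{pinched from above} if $\Ric\leq0$ and $H\leq\sqrt{-R}$ at every point.
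\end{definition}

Minimal graphs belong to this class. So does every graph with $\Ric\leq0$ which has two positive principal curvatures at each point (Lemma \ref{algebra}). There is no lower bound on $H$, so the condition does not amount to a uniformly elliptic equation. Nevertheless a one-sided height bound controls the gradient.

\begin{theorem}\label{gradient}
Let $n\geq2$ and let $\ell$ be an affine function with gradient $\xi$. For every $\ve>0$ there is $\delta=\delta(n,\xi,\ve)>0$ with the following property. If the graph of $u\in C^\infty(B_4)$ is pinched from above, $u\geq\ell$ in $B_4$, and $u(0)\leq\ell(0)+\delta$, then $|Du(0)-\xi|\leq\ve$.
\end{theorem}

\begin{corollary}\label{liouville}
Suppose that an entire graph is pinched from above and that $u\geq\ell-o(|x|)$ for some affine function $\ell$. Then $u-\ell$ is constant.
\end{corollary}

Here is an outline of the arguments. The Newton tensor $\eta=HI-A$, where $A$ is the shape operator, is divergence free, and $A\eta$ is the Ricci tensor. Testing $\eta$ with functions of the gradient gives a bound for $R$ on the set where $Du$ is far from $\xi$. The pinching condition then controls all principal curvatures except a large negative one, and a second divergence identity controls that one. These estimates lead to Theorem \ref{gradient} by De Giorgi's iteration \cite{DG}.

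One case of Theorem \ref{main} is not covered by Theorem \ref{gradient}, and its proof is of a different kind. In this case $M$ has exactly one negative principal curvature and lies \emph{below} a hyperplane. We show that almost any tangent hyperplane cuts off a piece of the epigraph which is trapped in a wedge. Each such piece forces a fixed amount of area on $M$ with nearly constant normal. Infinitely many different normals arise in this way, which contradicts an area bound.

\section{Preliminaries}
We write $B_r(x)$ for balls in $\R^n$, $B_r=B_r(0)$, and $\mathbf B_r$ for the ball about the origin in $\R^{n+1}$. Unless stated otherwise, integrals, divergences and dot products are the Euclidean ones on $\R^n$. We put $a^\pm=\max(\pm a,0)$.

Let $W=\sqrt{1+|Du|^2}$ and $T=Du/W$. The metric, the second fundamental form and the shape operator of $M$ are
\[
g_{ij}=\delta_{ij}+u_iu_j,\qquad h_{ij}=\frac{u_{ij}}{W},\qquad A^i_j=g^{ik}h_{kj}=\de_jT^i.
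\]
Hence $H=\dv T$, and $\eta^i_j=H\delta^i_j-A^i_j$ satisfies (cf. \cite{Reilly})
\begin{equation}\label{newton}
\de_i\eta^i_j=0,\qquad \Ric(V,V)=h(\eta V,V),\qquad R=\eta^i_jA^j_i=H^2-|A|^2,
\end{equation}
where $|A|^2=\sum_i\kappa_i^2$. When $R\leq0$ we set $\sigma=\sqrt{-R}$, so that $|A|\leq|H|+\sigma$.

\begin{lemma}\label{algebra}
If $\Ric\leq0$ and two principal curvatures are positive at a point, then $H\leq\sigma$ there. If $M$ is pinched from above, then
\begin{equation}\label{pinch}
\kappa_{\max}\leq\sqrt2\,\sigma,\qquad \kappa_{\max}\leq4n\,\kappa_{\min}^-.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa_1,\kappa_2>0$, then $\Ric\leq0$ gives $H\leq\kappa_1$ and $H\leq\kappa_2$. So either $H<0$, or $|A|^2\geq2H^2$. In both cases $H\leq\sigma$.

Now let $M$ be pinched from above. Let $P=\sum_i\kappa_i^+$ and $N=\sum_i\kappa_i^-$. If $H\leq0$, then $P\leq N$. Moreover, each positive $\kappa_i$ satisfies $\kappa_i^2\leq-\kappa_i(H-\kappa_i)\leq-R$. If $H>0$, then $|A|^2=H^2+\sigma^2\leq2\sigma^2$, and
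\[
2(P-N)^2=2H^2\leq|A|^2\leq P^2+N^2,
\]
which implies $P\leq4N$. This proves \eqref{pinch}.
\end{proof}

Since $I\leq g\leq W^2I$, the second inequality in \eqref{pinch} gives
\begin{equation}\label{hess}
\lambda_{\max}(D^2u)\leq4nW^2\,\lambda_{\min}(D^2u)^-.
\end{equation}

Fix $\xi\in\R^n$, let $T_0=\xi/\sqrt{1+|\xi|^2}$, and define
\[
b(p)=\sqrt{1+|p|^2}-p\cdot T_0-\frac1{\sqrt{1+|\xi|^2}}.
\]
This function is strictly convex and nonnegative, and it vanishes only at $\xi$. Also $|p|\leq C(1+b(p))$ with $C=C(\xi)$. We put
\[
\beta=b(Du),\qquad Y=Db(Du)=T-T_0.
\]
Then $|Y|<2$ and $\de_jY^i=A^i_j$, and convexity of $b$ gives
\begin{equation}\label{convex}
\beta\leq Y\cdot(Du-\xi).
\end{equation}
Since $\de_i\beta=Wh_{ik}Y^k$, it follows from \eqref{newton} that, for any smooth function $F=F(\beta)$,
\begin{align}
\dv(FY)&=FH+F'W\,h(Y,Y),\label{id1}\\
\dv(F\eta Y)&=FR+F'W\,\Ric(Y,Y),\label{id2}\\
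F\eta Y&=\big(FH+\dv(FY)\big)Y-\dv(FY\otimes Y).\label{id3}
\end{align}
For the last identity, note that $\de_j(FY^iY^j)=F(AY)^i+Y^i\dv(FY)$.

\section{Curvature estimate}
Throughout this section the graph of $u\in C^\infty(B_4)$ is pinched from above. Constants $C$ depend only on $n$ and $\xi$ unless stated otherwise.

\begin{lemma}\label{energy}
If $0<\delta\leq1$, $k+\delta\leq1$ and $\delta<r\leq2$, then
\[
\int_{B_{r-\delta}\cap\{\beta\geq k+\delta\}}|A|\leq C\delta^{-3}\,\big|B_r\cap\{\beta>k\}\big|.
\]
\end{lemma}

\begin{proof}
Let $f$ be a smooth function which equals $0$ on $(-\infty,k]$ and $1$ on $[k+\delta,\infty)$, with $0\leq f'\leq2/\delta$. Put $F=f(\beta)^2$. Let $\zeta\in C_c^\infty(B_r)$ satisfy $0\leq\zeta\leq1$, $\zeta=1$ on $B_{r-\delta}$, $|D\zeta|\leq C/\delta$ and $|D^2\zeta|\leq C/\delta^2$. Define
\[
E=F'W\,h(Y,Y),\qquad m=\big|B_r\cap\{\beta>k\}\big|,
\]
\[
I=\int F\sigma^2\zeta^2,\qquad J=\int\big(F|H|+|E|\big)\zeta.
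\]

We first bound $I$ in terms of $J$. By \eqref{id2} and $\Ric\leq0$, we have $F\sigma^2\leq-\dv(F\eta Y)$. Integrating against $\zeta^2$ and using \eqref{id1} and \eqref{id3},
\begin{equation}\label{IJ}
\begin{split}
I&\leq\int(2FH+E)\,Y\cdot D(\zeta^2)+\int F\,D^2(\zeta^2)(Y,Y)\\
&\leq C\delta^{-1}J+C\delta^{-2}m.
\end{split}
\end{equation}

Next we bound $J$ in terms of $I$. By \eqref{id1},
\[
F|H|+|E|=2(FH^++E^+)-\dv(FY).
\]
Where $F'\neq0$ we have $\beta\leq1$, so $W\leq C$ and $g(Y,Y)\leq C$. Thus \eqref{pinch} gives $E^+\leq CF'\sigma\leq C\delta^{-1}f\sigma$. Since also $FH^+\leq f\sigma$, we get
\begin{equation}\label{JI}
J\leq C\delta^{-1}\int f\sigma\zeta+\int FY\cdot D\zeta\leq C\delta^{-1}\big(\sqrt{Im}+m\big).
\end{equation}

From \eqref{IJ} and \eqref{JI} we obtain $I\leq C\delta^{-4}m$, and then $J\leq C\delta^{-3}m$. The lemma follows because $\int F|A|\zeta\leq J+\sqrt{Im}$.
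\end{proof}

The first consequence is an area bound.

\begin{lemma}\label{area}
Let $\ell$ be affine with gradient $\xi$ and let $w=u-\ell$. For every $s>0$,
\begin{equation}\label{slab}
\int_{B_1\cap\{|w|<s\}}\beta\leq C(n)\,s.
\end{equation}
If $M$ is an entire graph which is pinched from above, then
\begin{equation}\label{growth}
\mathrm{Area}(M\cap\mathbf B_r)\leq C(n)\,r^n\quad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{energy} with $\xi=0$, $k=-1$, $\delta=1/2$ and $r=2$ gives $\int_{B_{3/2}}|H|\leq C(n)$. Let $\theta=\max(-s,\min(w,s))$, and let $\zeta\in C_c^\infty(B_{3/2})$ be a nonnegative cutoff equal to $1$ on $B_1$. By \eqref{convex},
\[
\int_{B_1\cap\{|w|<s\}}\beta\leq\int\zeta\,Y\cdot D\theta=-\int\theta\,(H\zeta+Y\cdot D\zeta)\leq C(n)\,s.
\]
For \eqref{growth}, apply this to $u(rx)/r$ with $\ell=0$ and $s=1$. In that case $\beta=W-1$.
\end{proof}

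The second consequence turns a bound in measure into a pointwise bound.

\begin{lemma}\label{iteration}
For $0<\ve<1$ there is $\mu=\mu(n,\xi,\ve)>0$ such that
\[
\big|B_1\cap\{\beta>\ve/2\}\big|\leq\mu\quad\text{implies}\quad\beta(0)\leq\ve.
\]
\end{lemma}

\begin{proof}
Let $\delta_j=2^{-j-3}\ve$, $k_0=\ve/2$ and $r_0=1$, and put
\[
k_{j+1}=k_j+2\delta_j,\qquad r_{j+1}=r_j-2\delta_j,\qquad m_j=\big|B_{r_j}\cap\{\beta>k_j\}\big|.
\]
Then $k_j\to\ve$ and $r_j>1/2$. Choose $\chi$ with $\chi=0$ on $(-\infty,k_j+\delta_j]$, $\chi=1$ on $[k_{j+1},\infty)$ and $0\leq\chi'\leq C/\delta_j$. Choose a cutoff $\zeta\in C_c^\infty(B_{r_j-\delta_j})$ with $\zeta=1$ on $B_{r_{j+1}}$ and $|D\zeta|\leq C/\delta_j$.

Where $\chi'(\beta)\neq0$ the gradient of $u$ is bounded, so $|D\beta|\leq C|A|$. The Sobolev inequality and Lemma \ref{energy} give
\[
m_{j+1}^{\frac{n-1}n}\leq C\int\big|D(\chi(\beta)\zeta)\big|\leq C\delta_j^{-4}m_j.
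\]
This recursion is superlinear, and its coefficients grow geometrically. Therefore $m_j\to0$ if $m_0$ is small enough. Then $\beta\leq\ve$ in $B_{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{gradient}}
We need two lemmas for supersolutions. We state them in a form which also applies in Section \ref{mainproof}. The first is a Hopf barrier argument. The second is the sliding paraboloid estimate of Cabr\'e \cite{Cabre} and Savin \cite{Savin}.

Let $B\subset\R^n$ be a ball, $0<\gamma\leq1$ and $\Lambda\geq1$. Let $v:\overline B\to[0,\infty]$ be lower semicontinuous. We call $q\in B$ a \emph{contact point} if
\[
v(q)<\gamma\dist(q,\de B)
\]
and $v-\vp$ has a local minimum at $q$ for some smooth $\vp$ with $|D\vp(q)|<\gamma$. We write $v\in\mathcal S(B,\gamma,\Lambda)$ if, at every contact point $q$, the function $v$ is $C^2$ near $q$ and
\begin{equation}\label{S}
\lambda_{\max}(D^2v(q))\leq\Lambda\,\lambda_{\min}(D^2v(q))^-.
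\end{equation}
This class is preserved by translations and by the scaling $v\mapsto v(r\,\cdot)/r$, with the corresponding change of ball.

\begin{lemma}\label{barrier}
Let $v\in\mathcal S(B_1,\gamma,\Lambda)$, and suppose that $v\geq a>0$ on $\overline B_\rho$, where $0<\rho<1$. Then $v(q)\geq c\,(1-|q|)$ in $B_1$, with $c=c(\gamma,\Lambda,\rho,a)>0$.
\end{lemma}

\begin{proof}
On the annulus $\rho\leq|q|\leq1$ let $\vp=\ve(|q|^{-\Lambda}-1)$. Choose $\ve>0$ so small that $\vp\leq a$ and $|D\vp|<\gamma$ there.

Suppose that $v-\vp$ has a negative minimum on the annulus. It is attained at an interior point $q$. There $v(q)<\vp(q)<\gamma(1-|q|)$, so $q$ is a contact point and $D^2v(q)\geq D^2\vp(q)$. The largest and smallest eigenvalues of $D^2\vp(q)$ are $(\Lambda+1)t$ and $-t$, where $t=\ve\Lambda|q|^{-\Lambda-2}$. This contradicts \eqref{S}. Hence $v\geq\vp\geq\ve\Lambda(1-|q|)$ on the annulus.
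\end{proof}

\begin{lemma}\label{abp}
Let $v\in\mathcal S(B_1,\gamma,\Lambda)$, and suppose that $\inf_{B_{1/8}}v<\tau<\gamma/12$. Then there is a compact set $G$ of contact points such that
\[
|G|\geq c(n,\Lambda)>0,\qquad v<2\tau\ \text{ and }\ |Dv|<12\tau\ \text{ on }G.
\]
\end{lemma}

\begin{proof}
For $y\in\overline B_{1/8}$, minimize $v(q)+16\tau|q-y|^2$ over $\overline B_1$. Let $G$ be the set of all minimizers, as $y$ varies. It is compact, since $v$ is lower semicontinuous and the minimum value is continuous in $y$.

The minimum value is less than $2\tau$. So a minimizer $q$ satisfies $v(q)<2\tau$, $|q-y|<3/8$ and $|q|<1/2$. Thus $q$ is a contact point, and
\[
y=q+\frac{Dv(q)}{32\tau},\qquad |Dv(q)|<12\tau,\qquad D^2v(q)\geq-32\tau I.
\]
By \eqref{S}, $D^2v(q)\leq32\tau\Lambda I$. Hence the Jacobian of $q\mapsto y$ lies between $0$ and $(1+\Lambda)^n$ on $G$. The area formula gives $|B_{1/8}|\leq(1+\Lambda)^n|G|$.
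\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
Suppose the theorem is false. Then there are $\ve\in(0,1)$ and functions $u_j$ on $B_4$, with graphs pinched from above, such that
\[
w_j=u_j-\ell\geq0,\qquad w_j(0)\to0,\qquad\beta_j(0)>\ve,
\]
where $\beta_j=b(Du_j)$. By \eqref{hess}, $w_j\in\mathcal S(B,1,\Lambda)$ for every ball $B\Subset B_4$, with $\Lambda=\Lambda(n,\xi)$.

For every ball $B_\rho(x_0)\subset B_1$ we have $\inf_{B_\rho(x_0)}w_j\to0$. Otherwise Lemma \ref{barrier}, applied on $B_2(x_0)$, would bound $w_j(0)$ away from zero along a subsequence. Lemma \ref{abp} now shows that, for every such ball and every $s>0$,
\begin{equation}\label{density}
\big|B_\rho(x_0)\cap\{w_j<s\}\big|\geq c\rho^n\quad\text{for $j$ large},
\end{equation}
where $c=c(n,\xi)>0$.

Since $|Dw_j|\leq C(1+\beta_j)$, estimate \eqref{slab} shows that $\min(w_j,1)$ is bounded in $W^{1,1}(B_1)$. After passing to a subsequence, it converges almost everywhere to some $\theta\geq0$. Letting $j\to\infty$ and then $s\to0$ in \eqref{density}, we find
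\[
|B_\rho(x_0)\cap\{\theta=0\}|\geq c\rho^n\quad\text{whenever }B_\rho(x_0)\subset B_1.
\]
By the Lebesgue density theorem, $\theta=0$ almost everywhere. Thus $w_j\to0$ in measure in $B_1$.

Using \eqref{slab} again,
\[
\big|B_1\cap\{\beta_j>\ve/2\}\big|\leq\big|B_1\cap\{w_j\geq s\}\big|+Cs/\ve.
\]
Take $s$ small and then $j$ large, so that the right hand side is at most $\mu$. Lemma \ref{iteration} gives $\beta_j(0)\leq\ve$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
Fix $x_0\in\R^n$. Let $u_r(x)=u(x_0+rx)/r$, and let $\ell_r$ be the largest affine function with gradient $\xi=D\ell$ which lies below $u_r$ in $B_4$. The hypothesis gives $u_r(0)-\ell_r(0)\to0$ as $r\to\infty$. By Theorem \ref{gradient}, $Du(x_0)=\xi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}
We begin with a topological fact.

\begin{lemma}\label{morse}
Let $f\in C^\infty(\R^n)$, and suppose that $D^2f$ has $n-1$ positive eigenvalues and one negative eigenvalue at every point. If $f(p)=0$ and $Df(p)=0$, then $\{f<0\}$ is disconnected.
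\end{lemma}

\begin{proof}
Take a short segment centered at $p$, in the direction of the negative eigenvector of $D^2f(p)$. Its endpoints lie in $\{f<0\}$. Suppose that they can be joined by a path in this set.

Choose a smooth convex function $\psi$ which vanishes on a ball containing the segment and the path, and such that $f+\psi\geq|x|^2$ for $|x|$ large. For a generic small vector $a$, the function $\Phi=f+\psi+a\cdot x$ is a Morse function with compact sublevel sets. All its critical points have index at most one, and it has a critical point $p'$ of index one near $p$. A slight deformation of the segment and the path gives a loop which crosses $p'$ once, in a descending direction, and otherwise lies in $\{\Phi<\Phi(p')\}$.

By Morse theory \cite[\S3]{Milnor}, this loop is nonzero in $H_1(\{\Phi\leq t\})$ for $t$ slightly larger than $\Phi(p')$. The higher sublevel sets are obtained, up to homotopy, by attaching cells of dimension at most one. So the loop remains nonzero in each of them. This is impossible, because they exhaust $\R^n$.
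\end{proof}

The next lemma is the main step.

\begin{lemma}\label{wedge}
Let $n\geq3$, and let $M$ be an entire graph with $\Ric<0$ and $n-1$ positive principal curvatures. Suppose that $u\leq\ell$, where $\ell$ is affine with gradient $\xi$. Let $p\in\R^n$ be a point with $\zeta=Du(p)-\xi\neq0$. Then there is a unit vector
\[
\omega\in\operatorname{span}\{(\zeta,0),(-\xi,1)\},\qquad\omega\notin\R\,(-\xi,1),
\]
such that, for every $\ve>0$ and all sufficiently large $r$,
\begin{equation}\label{piece}
\mathrm{Area}\{X\in M\cap\mathbf B_{3r}:|\nu(X)-\omega|<\ve\}\geq c(n)\,r^n.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{algebra}, $M$ is pinched from above. The remaining principal curvature is negative, since $\Ric<0$. We divide the proof into four steps.

\medskip
\noindent{\bf Step 1.} \emph{A piece of the epigraph inside a wedge.}

Let $L$ be the affine function tangent to $u$ at $p$. By Lemma \ref{morse}, the set $\{u<L\}$ is disconnected. Since $u\leq\ell$, it contains the connected half-space $\{L>\ell\}$. So it has a component $\mathcal D$ which misses this half-space, and $\mathcal D\subset\{L<\ell\}$ because $\mathcal D$ is open. The nonempty open set
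\[
\Omega=\{(x,z):x\in\mathcal D,\ u(x)<z<L(x)\}
\]
is therefore contained in the convex wedge $\{z<L(x)<\ell(x)\}$. The edge of this wedge is the affine subspace $Z=\{z=L(x)=\ell(x)\}$, which has codimension two.

Let $\vartheta$ be the angle around $Z$, measured into the wedge from the face lying in $\{z=L(x)\}$. Put $\vartheta^*=\sup_\Omega\vartheta\in(0,\pi)$. Choose orthonormal coordinates $(q,s)\in\R^n\times\R$, with origin on $Z$, in which a point at distance $\varrho$ from $Z$ has
\[
q_1=\varrho\cos(\vartheta^*-\vartheta),\qquad s=\varrho\sin(\vartheta^*-\vartheta).
\]
Then $Z=\{q_1=s=0\}$ and $\overline\Omega\subset\{s\geq0\}$.

Let $\omega$ be the unit vector in the direction of $s$. It is orthogonal to $Z$, so it lies in the span of $(\zeta,0)$ and $(-\xi,1)$. The closed wedge meets $\{z=\ell(x)\}$ only in $Z$. Hence the half-hyperplane $\{\vartheta=\vartheta^*\}$ is not contained in $\{z=\ell(x)\}$, and $\omega$ is not parallel to $(-\xi,1)$.

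\medskip
\noindent{\bf Step 2.} \emph{The lower envelope of $\Omega$ is a supersolution.}

Define
\[
v(q)=\inf\{s:(q,s)\in\overline\Omega\}\in[0,\infty].
\]
This function is lower semicontinuous. Fix $\gamma\in(0,1]$ with $\arctan\gamma<\vartheta^*$. We claim that $v\in\mathcal S(B,\gamma,8n)$ for every ball $B\subset\{q_1>0\}$.

Let $q$ be a contact point, with test function $\vp$, and let $X=(q,v(q))\in\de\Omega$. Since $v(q)<\gamma q_1$, the point $X$ is not on $Z$ and has $\vartheta>0$. So it lies strictly below the graph of $L$. Consequently $X\in M$, and near $X$ the set $\Omega$ coincides with the epigraph $\{z>u(x)\}$.

Near $X$, the set $\Omega$ also lies above the translate of the graph of $\vp$ through $X$. Hence $M$ is locally a smooth graph $s=\tilde v(q)$, with $\Omega=\{s>\tilde v\}$ locally, and $\nu$ is its normal in the direction of increasing $s$. We have $v\leq\tilde v$ near $q$, and lower semicontinuity of $v$ then gives $v=\tilde v$ near $q$. The inequalities \eqref{pinch} do not depend on coordinates. So \eqref{hess} holds for $\tilde v$, with $W^2\leq2$ at $q$. This proves the claim.

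\medskip
\noindent{\bf Step 3.} \emph{The set $\Omega$ approaches the half-hyperplane $\{\vartheta=\vartheta^*\}$ at all large scales.}

Let $e_1$ be the direction of $q_1$. We claim that
\begin{equation}\label{close}
\frac1r\inf_{B_{r/16}(re_1)}v\to0\quad\text{as }r\to\infty.
\end{equation}
If not, there is $a>0$ such that $v\geq ar$ on $B_{r/16}(re_1)$ for a sequence $r\to\infty$. Let $y\in\R^n$ satisfy $y_1=0$ and $|y|\leq r/32$. Then
\[
\overline B_{r/64}(re_1+y)\subset B_{r/16}(re_1),\qquad B_r(re_1+y)\subset\{q_1>0\}.
\]
Lemma \ref{barrier}, applied on $B_r(re_1+y)$, gives $v(y+te_1)\geq ct$ for $0<t\leq r$. Here $c>0$ is independent of $r$ and $y$. Letting $r\to\infty$, we obtain $v(q)\geq cq_1$ whenever $q_1>0$.

Thus $\vartheta\leq\vartheta^*-\arctan c$ at the points of $\Omega$ with $q_1>0$. At the other points of $\Omega$ we have $\vartheta\leq\vartheta^*-\pi/2$. This contradicts the definition of $\vartheta^*$, and proves \eqref{close}.

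\medskip
\noindent{\bf Step 4.} \emph{The area estimate.}

Fix $0<\tau<\min(\gamma,\ve)/12$. By \eqref{close}, Lemma \ref{abp} applies on $B_{r/2}(re_1)$ for all large $r$. It gives a set of contact points of measure at least $c(n)r^n$ on which $v<\tau r$ and $|Dv|<\ve$. By Step 2, the graph of $v$ over this set lies in $M$, and $|\nu-\omega|\leq|Dv|<\ve$ on it. It lies within distance $2r$ of a fixed point of $Z$, hence in $\mathbf B_{3r}$ for $r$ large. This gives \eqref{piece}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ric}, no principal curvature vanishes and both signs occur. In particular, the number of positive principal curvatures is constant.

Suppose that $M$ misses a hyperplane. That hyperplane is not vertical, so $u$ lies on one side of an affine function. Replacing $u$ by $-u$ if necessary, we assume that $u\leq\ell$. Let $\xi=D\ell$.

\medskip
\noindent{\bf Case 1.} At least two principal curvatures are negative.

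\medskip
By Lemma \ref{algebra}, the graph of $-u$ is pinched from above. Since $-u\geq-\ell$, Corollary \ref{liouville} shows that $u$ is affine. This contradicts \eqref{ric}.

\medskip
\noindent{\bf Case 2.} Exactly one principal curvature is negative.

\medskip
Now $n-1\geq2$ principal curvatures are positive. So $M$ is pinched from above, and \eqref{growth} holds. Since $D^2u$ is invertible, the image of $Du$ is open. For any integer $N$ we can therefore find $p_1,\dots,p_N$ such that the vectors $\zeta_i=Du(p_i)-\xi$ are nonzero and pairwise nonparallel.

Let $\omega_1,\dots,\omega_N$ be the vectors given by Lemma \ref{wedge}. For $i\neq j$, the planes $\operatorname{span}\{(\zeta_i,0),(-\xi,1)\}$ and $\operatorname{span}\{(\zeta_j,0),(-\xi,1)\}$ meet only in the line $\R(-\xi,1)$. Hence the $\omega_i$ are distinct. For $\ve$ small, the $N$ corresponding sets in \eqref{piece} are disjoint. Taking $r$ large and using \eqref{growth}, we get
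\[
N\,c(n)\,r^n\leq C(n)\,(3r)^n.
\]
This is false for large $N$, and the proof is complete.
\end{proof}

\section{Examples}\label{examples}
We first check that entire graphs satisfying \eqref{ric} exist in each dimension $n\geq3$.

For $n\geq4$, write $n=p+q$ with $p,q\geq2$, and put $a=q-1$ and $b=p-1$. Let
\[
u(x,y)=\tfrac12\big(a|x|^2-b|y|^2\big),\qquad(x,y)\in\R^p\times\R^q.
\]
The principal curvatures are $a/W$ with multiplicity $p-1$, $-b/W$ with multiplicity $q-1$, and two more, $\kappa'$ and $\kappa''$. These satisfy
\[
\kappa'\kappa''=-\frac{ab}{W^4},\qquad H=\kappa'+\kappa''=\frac{a(1+b^2|y|^2)-b(1+a^2|x|^2)}{W^3}.
\]
Thus $-b/W<H<a/W$, and all eigenvalues of the Ricci tensor are negative.

For $n=3$, let $P$ be the paraboloid $z=|y|^2/4$ in $\R^3$. Its principal curvatures $k_1,k_2$ lie in $(0,1/2]$. Let $N$ be the unit normal pointing out of its convex side, and put
\[
M=\{(X+(\cosh t-1)N(X),\,t):X\in P,\ t\in\R\}.
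\]
Each outer parallel surface of $P$ is an entire graph over the $y$-plane, so $M$ is an entire graph in the variables $(y,t)$. Up to a common sign, its principal curvatures are
\[
\kappa_i=\frac1{(\cosh t+k_i^{-1}-1)\cosh t}\quad(i=1,2),\qquad\kappa_3=-\frac1{\cosh^2t}.
\]
Since $0<\kappa_i<|\kappa_3|$ for $i=1,2$, condition \eqref{ric} holds.

Finally, each hypothesis of Theorem \ref{main} is needed. The positive function $u=e^{x_1-x_2^2}$ on $\R^2$ has $\det D^2u=-2u^2<0$, so the theorem fails for $n=2$. As a function on $\R^n$, it gives an entire graph in a half-space with $\Ric\leq0$ and $R<0$ everywhere. So \eqref{ric} cannot be weakened to these two conditions. For $n\geq3$ the catenoid is complete, properly embedded and contained in a slab. It is minimal and has no zero principal curvature, so it satisfies \eqref{ric}. Hence the graph assumption cannot be dropped.

\end{document}
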